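\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theoremz}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gl}{\mathfrak l}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Spencer operators without the Leibniz identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crainic, Salazar and Struchiner proved that multiplicative forms with coefficients on an $s$-simply connected Lie groupoid correspond to Spencer operators. These are the $1$-cocycles on the Lie algebra of sections of the algebroid which obey a Leibniz identity. We show that integration does not depend on this identity. Every continuous cocycle, of any order, local or not, integrates uniquely to the group of compactly supported bisections isotopic to the unit, although that group need not be simply connected. The same holds for representations on vector bundles and for morphisms to finite dimensional Lie algebras. When the anchor has no zeros, we also determine all cocycles with values in forms.
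\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\G$ be a Lie groupoid over $M$, with Lie algebroid $A$, and let $E$ be a representation of $\G$. The main theorem of \cite{CSS} says that, when $\G$ is $s$-simply connected, multiplicative $E$-valued $k$-forms on $\G$ correspond to Spencer operators $D:\Gamma(A)\to\Omega^k(M,E)$. Its authors give a heuristic explanation in \cite[\S4.1]{CSS}. A multiplicative form defines a cocycle on the group of bisections of $\G$, a Spencer operator is a cocycle on the Lie algebra of that group, and the theorem looks like a van Est isomorphism between the two. Their proof takes a different route. The Leibniz identity makes $D$ a first order operator, so the integration can be carried out on the finite dimensional groupoid of $1$-jets.

We prove that the van Est isomorphism suggested by this heuristic holds in full, for all continuous cocycles. This does not follow from infinite dimensional Lie theory, which only integrates a cocycle to the universal cover of the group of bisections. Simple connectivity of the $s$-fibers is not inherited by that group: for $\G=S^2\times \mathrm{SU}(2)$, its fundamental group is $\mathbb Z$. Nor does it follow by passing to higher jets, because a continuous cocycle need not be a differential operator. What has to be shown is that all periods vanish. The difficulty lies along the set of zeros of the anchor, which can be any closed set, with isotropy groups changing from point to point.

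The results, stated in Section \ref{sec:main}, are:
\begin{itemize}
\item Theorem \ref{t1}: every continuous cocycle integrates, with coefficients in any vector bundle on which the bisections act. The correspondence of \cite{CSS}, in degrees $k\le\dim M$, is the special case cut out by the Leibniz identity.
\item Theorem \ref{t2}: the non-abelian version. Lie's second theorem holds for the group of bisections, for finite dimensional targets and for actions on vector bundles.
\item Theorem \ref{t3}: if the anchor has no zeros, every cocycle with values in $\Omega^k(M,E)$ is a Spencer operator plus two explicit divergence terms.
\end{itemize}

Let us place this among earlier work. Forms with trivial coefficients were integrated in \cite{AC,BC}. The theorem of \cite{CSS} has been extended to higher simplicial degrees \cite{CD} and to coefficients in VB-groupoids \cite{DE}, and it has analogues for tensors \cite{BD} and for higher Lie groupoids \cite{CdH}. In these works the infinitesimal objects are first order operators with prescribed symbols. We do not treat higher degrees or VB-groupoids; we remove the restrictions on order, symbol and locality. The Lie group of bisections is studied in \cite{SW}, and its representations are compared with those of $\G$ in \cite{AS}. For $A=TM$, lifts of vector fields to bundles were analyzed by Janssens \cite{J}, and the fundamental group of the special linear group enters our argument as it does there. For $A=TM$ and $E=\R$, Theorem \ref{t3} recovers a computation of De Wilde and Lecomte \cite{DL}. At the zeros of the anchor we use Whitney's spectral theorem, Cartan's theorem that $\pi_2$ of a Lie group vanishes, and an identity for biderivations which we take from Bre\v{s}ar and Zhao \cite{BZ}.

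\section{Definitions, first examples and statements}\label{sec:main}

\subsection{Bisections}

Throughout, $\G$ is a Lie groupoid over an $n$-dimensional manifold $M$, with source $s$ and target $t$. The base and the $s$-fibers are Hausdorff; $\G$ need not be. We call $\G$ \emph{$s$-simply connected} if its $s$-fibers are connected and simply connected. Brackets are defined by right invariant vector fields $\al^r$, also for Lie groups. We denote the anchor by $\rho$, write $\al(f)$ for $\Lie_{\rho(\al)}f$, and put
\[ \ga=\Gamma_c(A),\qquad F=\{x\in M:\rho_x=0\}. \]
The Lie algebra $\ga$ of compactly supported sections has its usual inductive limit topology. The points of $F$ are called \emph{fixed points}.

A bisection is a section $b$ of $s$ for which $\phi_b=t\circ b$ is a diffeomorphism. Bisections multiply by $(ab)(x)=a(\phi_b(x))\,b(x)$. A \emph{smooth family} of bisections of $\G$ is required to equal $1$ outside a compact set, which can be chosen locally independent of the parameters. An \emph{isotopy} is a smooth family $b_\tau$, $\tau\in[0,1]$, with $b_0=1$. It is a \emph{loop} if also $b_1=1$. Isotopies correspond to smooth paths $\al_\tau$ in $\ga$, their \emph{generators}, through
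\[ \partial_\tau b_\tau(x)=\al_\tau^r(b_\tau(x)). \]
A constant generator $\al$ gives $\exp(\tau\al)$. We denote by $B$ the group of endpoints of isotopies. A map defined on $B$ is \emph{smooth} if its values on each smooth family depend smoothly on all variables.

\subsection{Representations and cocycles}

\begin{definition}
Let $V$ be a vector bundle of finite rank over $M$. A \textbf{representation of $B$} on $V$ is a smooth action by vector bundle automorphisms in which $b$ covers $\phi_b$. We write $(b^*v)(x)=b^{-1}\cdot v(\phi_b(x))$ for $v\in\Gamma(V)$.

A \textbf{representation of $\ga$} on $V$ is a bilinear map $\ga\times\Gamma(V)\to\Gamma(V)$, $(\al,v)\mapsto\Lie_\al v$, continuous in $\al$, such that
\[ \Lie_\al(fv)=f\Lie_\al v+\al(f)v,\qquad \Lie_{[\al,\be]}=[\Lie_\al,\Lie_\be]. \]
\end{definition}

No locality in $b$ or in $\al$ is assumed. A representation of $B$ gives one of $\ga$ by $\Lie_\al v=\frac{d}{d\tau}\big|_{0}\exp(\tau\al)^*v$ (Lemma \ref{holonomy}). Examples are the representations of $\G$ and of its jet groupoids, in particular $TM$, $A$ and $\wedge^kT^*M\otimes E$.

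\begin{definition}
A \textbf{cocycle} on $B$, respectively on $\ga$, is a map $\Theta:B\to\Gamma(V)$, respectively a linear map $D:\ga\to\Gamma(V)$, such that
\begin{equation}\label{cocycle}
\Theta(ab)=b^*\Theta(a)+\Theta(b),\qquad D[\al,\be]=\Lie_\al D\be-\Lie_\be D\al .
\end{equation}
\end{definition}

\begin{example}[Multiplicative forms]
Let $\theta\in\Omega^k(\G,t^*E)$ be multiplicative, that is, $m^*\theta=\pr_1^*\theta+g\cdot\pr_2^*\theta$ at each composable pair $(g,h)$. Then
\[ \Theta_\theta(b)(x)=b(x)^{-1}\cdot(b^*\theta)_x \]
is a smooth cocycle with values in $\Omega^k(M,E)$.
\end{example}

\begin{example}[Spencer operators]
Let $k\le n$. Suppose that a cocycle $D:\ga\to\Omega^k(M,E)$ satisfies the Leibniz identity
\begin{equation}\label{Leibniz}
D(f\al)=fD\al+df\wedge l(\al)
\end{equation}
for some bundle map $l:A\to\wedge^{k-1}T^*M\otimes E$. We have $\Lie_{f\al}=f\Lie_\al+df\wedge i_{\rho(\al)}$, and a form of degree $<n$ whose product with every $df$ vanishes is zero. Replacing $\be$ by $f\be$ in \eqref{cocycle}, and then $\al$ by $f\al$ in the result, therefore gives
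\begin{equation}\label{skew}
l[\al,\be]=\Lie_\al l(\be)-i_{\rho(\be)}D\al,\qquad i_{\rho(\al)}l(\be)=-i_{\rho(\be)}l(\al).
\end{equation}
Being local, $D$ extends to $\Gamma(A)$. So for $k\le n$ the Spencer operators of \cite{CSS} are exactly the cocycles satisfying \eqref{Leibniz}. The only other degree in which \cite{CSS} has content is $k=n+1$. There $D=0$, and we have nothing to add.
\end{example}

\subsection{Integration of cocycles (Theorem \ref{t1})}

\begin{theoremz}\label{t1}
Let $\G$ be $s$-simply connected and let $V$ be a representation of $B$. Then
\[ D(\al)=\frac{d}{d\tau}\Big|_{\tau=0}\Theta(\exp\tau\al) \]
defines a bijection between smooth cocycles $\Theta:B\to\Gamma(V)$ and continuous cocycles $D:\ga\to\Gamma(V)$. The inverse is given, for any isotopy $b_\tau$ with generator $\al_\tau$, by
\begin{equation}\label{integral}
\Theta(b_1)=\int_0^1 b_\tau^*D(\al_\tau)\,d\tau .
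\end{equation}
If $V=\wedge^kT^*M\otimes E$ with $k\le n$, then $D$ satisfies \eqref{Leibniz} if and only if $\Theta=\Theta_\theta$ for a multiplicative form $\theta$, which is then unique.
\end{theoremz}

\subsection{The non-abelian version (Theorem \ref{t2})}

The coefficients themselves can also be integrated.

\begin{theoremz}\label{t2}
Let $\G$ be $s$-simply connected. Differentiation defines bijections
\begin{enumerate}
\item[(a)] between smooth homomorphisms $B\to L$ and continuous Lie algebra morphisms $\ga\to\gl$, for every finite dimensional Lie group $L$ with Lie algebra $\gl$;
\item[(b)] between representations of $B$ and representations of $\ga$, on every vector bundle $V$ over $M$.
\end{enumerate}
\end{theoremz}

\subsection{Groupoids without fixed points (Theorem \ref{t3})}

Call $\omega\in\Omega^\bullet(M,E)$ \emph{invariant} if $\Lie_\al\omega=0$ for all $\al$. Replacing $\al$ by $f\al$ shows that then also $i_{\rho(\al)}\omega=0$. Fix a positive density $\mu$ on $M$, and define functions $\dv\al$ and $J_b$ by $\Lie_{\rho(\al)}\mu=(\dv\al)\mu$ and $\phi_b^*\mu=J_b\,\mu$.

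\begin{theoremz}\label{t3}
Assume that $F=\emptyset$ and $k\le n$. Every cocycle $D:\ga\to\Omega^k(M,E)$, not assumed continuous, can be written uniquely as
\[ D(\al)=D_0(\al)+(\dv\al)\,\omega_0+d(\dv\al)\wedge\omega_1, \]
where $D_0$ is a Spencer operator and $\omega_0\in\Omega^k(M,E)$, $\omega_1\in\Omega^{k-1}(M,E)$ are invariant. If $\G$ is $s$-simply connected, every smooth cocycle $B\to\Omega^k(M,E)$ can be written uniquely as
\[ \Theta(b)=\Theta_\theta(b)+(\log J_b)\,\omega_0+d\log J_b\wedge\omega_1, \]
with $\theta$ multiplicative and $\omega_0,\omega_1$ invariant.
\end{theoremz}

\section{Examples}

\subsection{Cocycles as representations}\label{sec:ext}

Let $V$ be a representation of $B$. The formula
\[ b^*(v,f)=\big(b^*v+(f\circ\phi_b)\,\Theta(b),\ f\circ\phi_b\big) \]
defines a representation of $B$ on $V\oplus\R$ exactly when $\Theta$ is a smooth cocycle. Similarly,
\[ \Lie_\al(v,f)=\big(\Lie_\al v+fD\al,\ \al(f)\big) \]
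defines a representation of $\ga$ exactly when $D$ is a continuous cocycle. If the second representation integrates, then solving $\partial_\tau b_\tau^*=b_\tau^*\Lie_{\al_\tau}$ shows that its integral has the first form, with $\Theta$ given by \eqref{integral}. Thus Theorem \ref{t2}(b) implies the bijection of Theorem \ref{t1}. The assertion about forms is proved in Subsection \ref{sec:forms}.

\subsection{Cocycles which are not Spencer operators}

\begin{example}[Higher order]
For the pair groupoid of $\R$, the cocycle $f\partial_x\mapsto f'''dx^2$ integrates to the Schwarzian derivative. If $\G$ is a vector bundle acting trivially on $E$, then any differential operator $\Gamma_c(A)\to\Omega^k(M,E)$ is a cocycle.
\end{example}

\begin{example}[A non-local cocycle]
Let $\lambda\in\R$ act on $M=\R$ by $e^\lambda$, and on the fibers of the trivial line bundle $E$ by $e^{-\lambda}$. Sections of the action algebroid are functions, with $[\al,\be]=x(\al\be'-\be\al')$ and $\Lie_\al v=\al\cdot(xv)'$. Then
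\[ D(\al)(x)=\frac{\al(x)-\al(0)}{x},\qquad \Theta(b)(x)=\frac{b(x)-b(0)}{x} \]
are corresponding cocycles. They are not local, so they do not come from any jet groupoid. In particular, a single fixed point is enough for Theorem \ref{t3} to fail.
\end{example}

\begin{example}[A cocycle spread over the fixed points]
Let $\R^2$ act on $S^1\times\R^2$ through the vector fields $z_1\partial_y$ and $z_2\partial_y$. On sections $\al=(\al_1,\al_2)$ of the action algebroid put
\[ \xi(\al)=\int_{S^1}(\partial_{z_1}\al_2-\partial_{z_2}\al_1)(y,0)\,dy . \]
On $[\al,\be]$ the integrand equals $\partial_y(\al_1\be_2-\al_2\be_1)$. Hence $\xi$ is a cocycle with values in the constant functions, although the integrand does not vanish on brackets pointwise.
\end{example}

\subsection{The remaining hypotheses}

The circle group shows that $s$-simple connectivity cannot be omitted. Continuity cannot be omitted either: if $\G$ is the trivial line bundle over $\R$, then every linear functional on $\ga$ is a cocycle.

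In Theorem \ref{t2}(a), the target must be finite dimensional. For $\G=S^2\times\mathrm{SU}(2)$, the identity of $\ga$ does not integrate to a homomorphism from $B$ to its universal cover. In Theorem \ref{t2}(b), vector bundles cannot be replaced by arbitrary fiber bundles. Vector fields on $S^2$ lift to the connected double cover of the oriented frame bundle, but a full rotation lifts to the deck transformation.

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\subsection{The idea of the proof}

Each loop in $B$ has a holonomy, and we must show that it is trivial. At any one point of $M$ the loop can be contracted, up to a loop in a special linear group, which linear representations do not detect. This reduces the problem to \emph{characters}, that is, continuous linear functionals on $\ga$ which vanish on brackets.

Characters are distributions supported on $F$. Near each fixed point the loop bounds a disc, and we would like to add up the contributions of these discs by a partition of unity. The error is measured by the expression $[\al,f\be]-f[\al,\be]$. Modulo an ideal killed by all characters, this turns out to be a $2$-cocycle on the commutator subalgebra. We therefore push the loop and the discs into the commutator subgroups of the jet groups. There the error does not depend on the disc, because $\pi_2$ of a Lie group vanishes, and the errors cancel.

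From now until the end of this section, $\G$ is $s$-simply connected, except in Subsection \ref{sec:ideal}, which concerns only the algebroid.

\subsection{Holonomy and contractions}

We treat the two parts of Theorem \ref{t2} together. Let $\mathcal H$ be the Lie group $L$, or the groupoid $\GL(V)$ of isomorphisms between the fibers of $V$. The infinitesimal object is a continuous morphism $\Psi:\ga\to\Gamma(\mathrm{Lie}\,\mathcal H)$, compatible with the anchors in the second case. The global object is a smooth homomorphism $\Phi$ from $B$ to the bisections of $\mathcal H$, covering $b\mapsto\phi_b$ in the second case. If an isotopy has generator $\al_\tau$, then $\Psi(\al_\tau)$ generates a path of bisections of $\mathcal H$. Its endpoint is the \emph{holonomy} of the isotopy.

The next lemma is the usual argument for regular Lie groups (see \cite{KM}).

\begin{lemma}\label{holonomy}
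The derivative $\Psi(\al)=\frac d{d\tau}\big|_0\Phi(\exp\tau\al)$ of a smooth homomorphism $\Phi$ is a continuous morphism, and $\Phi(b_1)$ is the holonomy of $b_\tau$. Conversely, for any continuous morphism $\Psi$, holonomy is invariant under homotopies with fixed ends, and $\Psi$ integrates if all loops have trivial holonomy.
\end{lemma}

\begin{proof}
The generators $\al$ and $\be$ of a family $b(\tau,u)$, in the directions $\tau$ and $u$, satisfy
\begin{equation}\label{MC}
\partial_u\al-\partial_\tau\be=[\al,\be].
\end{equation}
Let $\Phi$ be given. Then $\Psi$ is homogeneous of degree one and smooth on finite dimensional subspaces, hence linear. It preserves smooth curves, so it is bounded \cite[2.11]{KM}, and therefore continuous because $\ga$ is bornological.

Given $b_\tau$, let $a(\tau,u)$ be the endpoint of the isotopy generated by $\lambda\mapsto u\al_{\tau\lambda}$. Then $a(\tau,\tau)=b_\tau$, $a(\tau,0)=1$ and $a(0,u)=\exp(u\al_0)$. So $\Phi(b_\tau)$ has initial velocity $\Psi(\al_0)$. By right translation, it has generator $\Psi(\al_\tau)$ for all $\tau$. Applying \eqref{MC} to $\exp(\tau\al)\exp(u\be)$ and to its image shows that $\Psi$ preserves brackets.

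Now let $\Psi$ and a homotopy $b(\tau,u)$ be given. Let $h(\tau,u)$ be generated in the direction $\tau$ by $\Psi\al$, and let $\be'$ be its generator in the direction $u$. By \eqref{MC}, the difference $\delta=\be'-\Psi\be$ satisfies $\partial_\tau\delta+[\Psi\al,\delta]=0$, that is, $\partial_\tau(h^*\delta)=0$. It vanishes at $\tau=0$, so $\be'(1,u)=\Psi\be(1,u)=0$. This is homotopy invariance.

If loops have trivial holonomy, then holonomy defines a map $\Phi$ on $B$. It is a homomorphism, as one sees by following $b_\tau$ with $a_\tau b_1$. It is smooth, as one sees by using rays in the parameter space of a family.
\end{proof}

A \emph{contraction} is a smooth family $a(\tau,u)$ in $B$, $(\tau,u)\in[0,1]^2$, which equals $1$ when $u=0$ and when $\tau\in\{0,1\}$. By the lemma, the isotopies $b_\tau$ and $a(\tau,1)^{-1}b_\tau$ have the same holonomy.

\begin{lemma}\label{contraction}
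Let $b_\tau$ be an isotopy with $b_1(x)=1_x$.
\begin{enumerate}
\item[(i)] There is a contraction with $a(\tau,1)(x)=b_\tau(x)$ for all $\tau$.
\item[(ii)] If $b_\tau$ is a loop and $x\in F$, there is a contraction, supported in any given neighborhood of $x$, such that $a(\tau,1)=b_\tau$ for all $\tau$ on a smaller neighborhood.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a smooth null-homotopy $g(\tau,u)$ of the loop $b_\tau(x)$ in $s^{-1}(x)$. The right translate of $\partial_ug$ is a vector of $A$ at $t(g(\tau,u))$. Take finitely many $e_j\in\ga$ which span $A$ along the image of $t\circ g$. Write this vector as $\sum\lambda_j(\tau,u)e_j$, with smooth $\lambda_j$ vanishing for $\tau\in\{0,1\}$. The sections $\sum\lambda_je_j$ generate, in the direction $u$, the required contraction. If $x\in F$, then $t\circ g\equiv x$, so the $e_j$ can be supported near $x$.

(ii) After dividing by the contraction from (i), we may assume that $b_\tau(x)=1_x$. Choose a chart $U\times\R^m$ around $1_x$ in which $s$ is the projection and the units form the zero section. Near $x$, the bisection $b_\tau$ is the graph of a function $f_\tau$, with $f_\tau(x)=0$ and $f_0=f_1=0$. Since $\rho_x=0$, the graphs of $uf_\tau$ are bisections on a common neighborhood of $x$. Multiply their generators in the direction $u$ by a cut-off function equal to $1$ near $x$, and integrate. As $x$ does not move, the resulting contraction agrees with these graphs near $x$.
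\end{proof}

\subsection{An ideal killed by all characters}\label{sec:ideal}

For any Lie algebroid $A$, let $N\subset[\ga,\ga]$ be the linear span of the sections
\[ [\al,f\al]=\al(f)\al,\qquad \al\in\ga,\ f\in C^\infty(M). \]
The last part of the following lemma is in the spirit of Shanks and Pursell \cite{SP}.

\begin{lemma}\label{ideal}
$N$ is an ideal and a $C^\infty(M)$-submodule of $\ga$. Every section with compact support in $M\setminus F$ belongs to $N$, and to every ideal of finite codimension.
\end{lemma}

\begin{proof}
By polarization, $N$ contains
\[ [\al,f\be]-[f\al,\be]=\al(f)\be+\be(f)\al . \]
Taking $\be=g\al$ shows that $N$ is a submodule. It is an ideal because
\[ [\gamma,[\al,f\al]]=[\al,\gamma(f)\al]+\big([\al,f[\gamma,\al]]-[f\al,[\gamma,\al]]\big). \]
Given $x\notin F$, choose $e\in\ga$ and $f$ with $e(f)=1$ on a neighborhood $U$ of $x$. For $\be\in\Gamma_c(A|_U)$ put $\be'=\be-\frac12\be(f)e$. Then
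\begin{equation}\label{perfect}
\be=[e,f\be']-[fe,\be']\in N .
\end{equation}
An ideal $I$ of finite codimension contains $p(f)e$ for some non-zero polynomial $p$. Bracketing repeatedly with $e$, we find $e'\in I$ equal to $e$ on $U$. Then $\frac12[e',f^2e]\in I$ equals $fe$ on $U$, and \eqref{perfect} gives $\be\in I$. A partition of unity finishes the proof.
\end{proof}

On $\ga/N$, and on its quotients by ideals which are submodules, multiplication by a function satisfies the hypothesis of the next lemma.

\begin{lemma}\label{algebra}
Let $Q$ be a real Lie algebra and $f:Q\to Q$ a linear map with $[x,fx]=0$ for all $x$. Then
\[ w(x,y)=[x,fy]-f[x,y] \]
is skew-symmetric, and its restriction to $Q'=[Q,Q]$ is a $2$-cocycle with trivial coefficients:
\[ w(x,[y,z])+w(y,[z,x])+w(z,[x,y])=0\qquad(x,y,z\in Q'). \]
\end{lemma}

\begin{proof}
The map $\delta(x,y)=[x,fy]=[fx,y]$ is skew-symmetric and is a derivation in each argument. Every such map satisfies
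\begin{equation}\label{bider}
[[x,y],\delta(z,v)]=[\delta(x,y),[z,v]];
\end{equation}
see \cite[formula (2.2)]{BZ}. Consider the alternating trilinear map
\[ S(x,y,z)=[x,\delta(y,z)]+[y,\delta(z,x)]+[z,\delta(x,y)]. \]
The derivation rule gives $[x,f[y,z]]=\delta(x,[y,z])=[x,\delta(y,z)]-S(x,y,z)$. Together with the Jacobi identity, this yields
\[ [x,w(y,z)]=S(x,y,z),\qquad \sum_{\mathrm{cyclic}}w(x,[y,z])=-2S(x,y,z). \]
So we must show that $S$ vanishes on $Q'$.

Subtracting $[[x,y],f[z,v]]=[f[x,y],[z,v]]$ from \eqref{bider} gives $S([x,y],z,v)=-S([z,v],x,y)$. Hence there is a well defined bilinear map $P:Q'\times Q'\to Q$ with
\[ P([x,y],b)=S(b,x,y),\qquad P(a,[z,v])=-S(a,z,v). \]
For $a,b\in Q'$ and $x\in Q$ we have $P([x,a],b)=S(b,x,a)=P(a,[x,b])$. Thus every $\mathrm{ad}_x$ is self-adjoint for $P$. The operator $\mathrm{ad}_{[x,y]}$ is a commutator of self-adjoint operators, so it is also skew-adjoint. Therefore $0=P([[x,y],a],b)=S(b,[x,y],a)$.
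\end{proof}

\subsection{Characters have no periods}

We use Whitney's spectral theorem \cite[Ch.~II]{Mal} in the following form. A section in $\ga$ lies in the closure of a $C^\infty(M)$-submodule of $\ga$ if each of its finite jets, at each point, is the jet of an element of the submodule.

\begin{prop}\label{characters}
If $\xi$ is a character of $\ga$ and $\al_\tau$ generates a loop $b_\tau$, then $\xi\big(\int_0^1\al_\tau\,d\tau\big)=0$.
\end{prop}

\begin{proof}
This number is the holonomy of $\xi:\ga\to\R$, so we may replace the loop by a homotopic one. Note that $\xi$ kills the closure of $N$. By Lemma \ref{ideal}, it kills all sections which vanish near $F$.

\emph{Step 1: jet groups.} For $x\in F$ and $r\ge0$, the $r$-jets at $x$ of local bisections form a Lie group $H=H^r_x$, with Lie algebra $\gh=J^r_xA$. Since $t$ is constant on $s^{-1}(x)$, every local section of $s$ is a bisection near $x$. So $H$ maps onto the isotropy group $s^{-1}(x)$ with contractible kernel, and $H$ is connected and simply connected. The projection $\gh\to\gh/[\gh,\gh]$ therefore integrates to a homomorphism $\kappa:H\to\gh/[\gh,\gh]$. Its kernel $H'$ is a closed subgroup with Lie algebra $[\gh,\gh]$.

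\emph{Step 2: moving loops into $H'$.} For any loop $b$ with generator $\al$, put
\[ \gamma_\tau=\int_0^\tau\al_\lambda\, d\lambda-\tau\int_0^1\al_\lambda\, d\lambda,\qquad \mathcal R(b)_\tau=\exp(-\gamma_\tau)\,b_\tau . \]
Rescaling $\gamma$ shows that $\mathcal R(b)$ is a loop homotopic to $b$. The element $\kappa(j^r_xb_\tau)$ is the class of $\int_0^\tau\al$. It vanishes for $\tau=1$, so it is also the class of $\gamma_\tau$. Hence $j^r_x\mathcal R(b)_\tau\in H'$, simultaneously for all $x\in F$ and all $r$.

The operation $\mathcal R$ is smooth in parameters and fixes the constant loop. It therefore sends contractions to contractions. Moreover, if two loops agree near a fixed point, so do their images.

Apply $\mathcal R$ to our loop and to the contractions given by Lemma \ref{contraction}(ii). Outside the support of the loop, use the trivial contraction. After renaming, compactness gives finitely many open sets $U_i$ covering $F$, and contractions $a^i$ with generators $\al^i$ and $\be^i$ in the directions $\tau$ and $u$, such that:
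\begin{itemize}
\item $a^i(\tau,1)=b_\tau$ and $\al^i(\tau,1)=\al_\tau$ on $U_i$;
\item $j^r_xa^i(\tau,u)\in H'$ for all $x\in F$ and all $r$.
\end{itemize}

\emph{Step 3: the error terms.} Put $\sigma=\int_0^1\al_\tau\, d\tau$ and
\[ Z_i(f)=\iint\al^i(f)\,\be^i\,d\tau\,du=\iint\big([\al^i,f\be^i]-f[\al^i,\be^i]\big)\,d\tau\,du . \]
Integrating \eqref{MC} over the square gives $\sigma=\iint[\al^i,\be^i]$ on $U_i$. Consequently
\begin{equation}\label{error}
\xi(f\sigma)=-\xi(Z_i(f))\qquad\text{if }\operatorname{supp}f\subset U_i .
\end{equation}

\emph{Step 4: comparing two discs.} Let $x\in F\cap U_i\cap U_j$, let $f\in C^\infty(M)$, and fix $r$. Apply Lemma \ref{algebra} to multiplication by $f$ on $Q=\gh/j^r_xN$. The map $w$ pulls back to a $2$-cocycle on $[\gh,\gh]$, which defines a closed right invariant $Q$-valued $2$-form on $H'$. The integral of this form over the square $j^r_xa^i$ is the class of $Z_i(f)$ in $Q$.

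The squares $j^r_xa^i$ and $j^r_xa^j$ have the same boundary, so together they form a $2$-sphere in $H'$. Since $\pi_2(H')=0$, the two integrals agree:
\begin{equation}\label{compare}
j^r_x\big(Z_i(f)-Z_j(f)\big)\in j^r_xN .
\end{equation}

\emph{Step 5: summing up.} Choose functions $\chi_i$ supported in $U_i$, with $\sum\chi_i=1$ near $F$. The section $\chi_j\big(Z_i(\chi_i)-Z_j(\chi_i)\big)$ is supported in $U_i\cap U_j$. Each of its jets is the jet of an element of $N$, by \eqref{compare} on $F$ and by Lemma \ref{ideal} elsewhere. By Whitney's theorem it is killed by $\xi$. Using \eqref{error}, we get
\begin{align*}
\xi(\sigma)=\sum_i\xi(\chi_i\sigma)&=-\sum_{i,j}\xi\big(\chi_jZ_i(\chi_i)\big)\\
&=-\sum_{i,j}\xi\big(\chi_jZ_j(\chi_i)\big)=-\sum_j\xi\Big(\chi_jZ_j\big({\textstyle\sum_i}\chi_i\big)\Big).
\end{align*}
The sections $Z_j(\sum_i\chi_i)$ vanish near $F$, so $\xi(\sigma)=0$.
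\end{proof}

\subsection{Finite dimensional targets}

\begin{proof}[Proof of Theorem \ref{t2}(a)]
Let $\pi:\ga\to\gl$ be a continuous morphism, and put $\gl_U=\pi(\Gamma_c(A|_U))$ for $U$ open. Disjoint open sets give commuting subalgebras. Let $T$ be the set of points $x$ such that $\gl_U$ is non-abelian for every neighborhood $U$ of $x$. By Lemma \ref{ideal}, applied to the ideal $\ker\pi$, we have $T\subset F$.

The set $T$ is finite. Indeed, given points of $T$ with disjoint neighborhoods $U_i$, choose $v_i,v_i'\in\gl_{U_i}$ with $[v_i,v_i']\ne0$. Bracketing with the $v_i'$ shows that the $v_i$ are linearly independent.

Suppose that $\gl_U$ is abelian and $\al\in\Gamma_c(A|_U)$. Every section is the sum of one supported in $U$ and one vanishing near $\operatorname{supp}\al$. So $\pi(\al)$ is central in $\pi(\ga)$. By a partition of unity, $\gl_{M\setminus T}$ is abelian.

Now take a loop. By Lemma \ref{contraction}(ii), we may assume that it equals $1$ near $T$. Its holonomy is then $\exp\pi(\int_0^1\al_\tau\, d\tau)$. The restriction of $\G$ to the invariant open set $M\setminus T$ is $s$-simply connected, and the components of $\pi$ are characters of $\Gamma_c(A|_{M\setminus T})$. By Proposition \ref{characters}, the holonomy is trivial. Lemma \ref{holonomy} completes the proof.
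\end{proof}

\subsection{Representations on vector bundles}

For $x\in M$ and $r\ge1$, let $K=K^r_x$ be the Lie group of $r$-jets at $x$ of local bisections with $b(x)=1_x$. Its Lie algebra $\mathfrak k$ consists of the $r$-jets of sections which vanish at $x$.

\begin{lemma}\label{K}
A finite dimensional representation of $\mathfrak k$ has trivial holonomy along every loop in $K$.
\end{lemma}

\begin{proof}
Let $W=\rho(A_x)$. In the chart used in Lemma \ref{contraction}, $K$ consists of the jets of maps $f$ with $f(x)=0$ for which $(1+\rho_x\circ d_xf)|_W$ is invertible. This endomorphism is $d\phi_b|_W$, and it is an affine surjective function of the jet. So the homomorphism $K\to\GL(W)$ is a homotopy equivalence. In particular $\pi_1(K)\cong\pi_1(\SL(W))$.

Every finite dimensional representation of $\mathfrak{sl}(W)$ integrates to $\SL(W)$, because the complex special linear group is simply connected. By Levi's theorem, $\mathfrak{sl}(W)$ lifts to a subalgebra of $\mathfrak k$. The group $K$ has a faithful linear representation, by left translations on the $r$-jets at $1_x$ of functions on $\G$. Hence the lift integrates to a homomorphism $\SL(W)\to K$, which is an isomorphism on $\pi_1$. Every loop in $K$ is thus homotopic to a loop in $\SL(W)$, on which the given representation integrates.
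\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(b)]
Take a representation of $\ga$, a loop $b_\tau$ and a point $x$. We show that the holonomy is the identity on $V_x$. By Lemma \ref{contraction}(i), we may assume that $b_\tau(x)=1_x$. The generator then lies in $\ga_x=\{\al:\al(x)=0\}$. Evaluating $\Psi$ at $x$ gives a continuous morphism $\pi:\ga_x\to\mathfrak{gl}(V_x)$, and the holonomy on $V_x$ is that of $\pi$. If $x\in F$, then $\pi$ is defined on all of $\ga$, and part (a) applies.

Let $x\notin F$. By Lemma \ref{ideal} for $A|_{M\setminus\{x\}}$, the map $\pi$ kills all sections supported away from $F\cup\{x\}$. Choose a function $\chi$ supported away from $F$ and equal to $1$ near $x$. Then
\[ \pi_1(\al)=\pi(\chi\al),\qquad \pi_2(\al)=\pi((1-\chi)\al) \]
are morphisms with commuting images, because the defects in these identities are values of $\pi$ on such sections. The holonomy of $\pi=\pi_1+\pi_2$ is the product of their holonomies.

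The morphism $\pi_2$ is defined on all of $\ga$, so its holonomy is trivial by (a). The morphism $\pi_1$ is continuous and kills the sections which vanish near $x$. A distribution supported at a point factors through a finite jet, so $\pi_1$ is a representation of $\mathfrak k$ for some $r$. Its holonomy is trivial by Lemma \ref{K}.
\end{proof}

\begin{remark}
The proof gives a statement for an arbitrary Lie groupoid. A loop $b_\tau$ has trivial holonomy, for every $\Psi$ as above, as soon as each loop $\tau\mapsto b_\tau(x)$ is contractible in its $s$-fiber. Indeed, its generator then generates a loop in the $s$-simply connected integration of $A$.
\end{remark}

\subsection{Back to multiplicative forms}\label{sec:forms}

\begin{proof}[End of the proof of Theorem \ref{t1}]
By Subsection \ref{sec:ext}, only the last assertion remains. It is the theorem of \cite{CSS}; we indicate how it follows from the above. If $\Theta=\Theta_\theta$, then $D\al$ is the restriction to the units of $\Lie_{\al^r}(g^{-1}\cdot\theta)$, and Cartan's formula gives \eqref{Leibniz}.

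Conversely, assume \eqref{Leibniz}. The representation on $V\oplus\R$ then depends, at $x$, only on $j^1_x\al$. By Lemmas \ref{contraction}(i) and \ref{K}, we have $\Theta(b)(x)=0$ whenever $j^1_xb=j^1_x1$. Hence $\Theta(b)(x)=c(j^1_xb)$ for a map $c$ defined on
\[ \mathcal J=\{j^1_xb:\ b\in B,\ x\in M\}. \]
This is the $s$-connected part of the jet groupoid $J^1\G$. Products of exponentials provide charts on it, so $c$ is smooth. Since $\G$ is $s$-simply connected, the fiber $\mathcal J_g$ over each $g\in\G$ is non-empty and connected. It is an open set of splittings $\sigma:T_{s(g)}M\to T_g\G$ of $ds$.

Fix $\sigma_0\in\mathcal J_g$. By the second identity in \eqref{skew}, there is a unique $E_{t(g)}$-valued $k$-form $\theta_g$ on $T_g\G$ with
\[ i_{\al^r}\theta_g=t^*l(\al)\quad(\al\in\ga),\qquad \sigma_0^*\theta_g=g\cdot c(\sigma_0). \]
Multiply $\sigma\in\mathcal J_g$ on the left by $\exp(\tau f\al)$, where $f(t(g))=0$. Both $\sigma^*\theta_g$ and $g\cdot c(\sigma)$ change at the initial rate $(dt\circ\sigma)^*(df\wedge l(\al))$. These directions span the tangent space of $\mathcal J_g$, so $\sigma^*\theta_g=g\cdot c(\sigma)$ on all of $\mathcal J_g$.

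Since $k\le n$, a $k$-form is determined by its restrictions to a non-empty open set of $n$-planes. Thus $\theta$ is independent of $\sigma_0$, hence smooth, and it is the only form with $\Theta_\theta=\Theta$. Finally, the cocycle identity says that $m^*\theta-\pr_1^*\theta-g\cdot\pr_2^*\theta$ vanishes along the maps $x\mapsto(a(\phi_b(x)),b(x))$. At each composable pair, their tangent planes form a non-empty open set of $n$-planes. So $\theta$ is multiplicative.
\end{proof}

\section{Proof of Theorem \ref{t3}}

By Lemma \ref{ideal} for $A|_U$, a section supported in an open set $U$ is a sum of brackets of sections supported in $U$. So $D$ does not increase supports. By Peetre's theorem \cite{P}, it is a differential operator, locally of finite order. In particular it is continuous, and it acts on local sections.

For invariant $\omega_0$ and $\omega_1$, the expression
\[ C_{\omega_0,\omega_1}(\al)=(\dv\al)\,\omega_0+d(\dv\al)\wedge\omega_1 \]
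is a cocycle. Coboundaries $\al\mapsto\Lie_\al\omega$ satisfy \eqref{Leibniz}. Replacing $\mu$ by $e^h\mu$ changes $C_{\omega_0,\omega_1}$ by the coboundary of $h\omega_0+dh\wedge\omega_1$. So the choice of $\mu$ does not matter.

Around any point there are a section $e$ and a flow box $(-1,1)\times Y$, with first coordinate $x$, such that $\rho(e)=\partial_x$ and the point lies on $x=0$.

\medskip\noindent\emph{Uniqueness.} Suppose that $C_{\omega_0,\omega_1}$ satisfies \eqref{Leibniz}. Evaluating on $x^2e$ at $x=0$ gives $dx\wedge\omega_1=0$ there. Since $i_{\partial_x}\omega_1=0$ and the point is arbitrary, $\omega_1=0$. Evaluating on $xe$ then gives $\omega_0=dx\wedge l(e)$ at $x=0$. So $dx\wedge\omega_0=0$, and $\omega_0=0$ in the same way.

Local decompositions therefore glue. It remains to prove existence on a flow box, and we may work modulo coboundaries.

\medskip\noindent\emph{Weights.} Trivialize $A$ and $E$ along the $x$-lines by the flow of $e$, so that $[e,\cdot]$ and $\Lie_e$ become $\partial_x$. The subbundle $\ker(dx\circ\rho)$ is preserved, and it is complementary to $e$. We denote its $x$-independent sections by $\gamma$. We denote functions on $Y$ by $a$, and $E$-valued forms on $Y$ by $\eta,\eta'$.

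The section $xe$ acts diagonalizably on the sections and forms which are polynomial in $x$. The eigenvectors of weight $j$ are
\[ x^{j+1}ae+x^j\gamma\qquad\text{and}\qquad x^j\eta+x^{j-1}dx\wedge\eta', \]
where terms with negative powers are omitted. Note that $\partial_x$ is injective on forms of weight $j\ge2$. Polynomial sections realize all finite jets, so it suffices to check identities between differential operators on them.

\medskip\noindent\emph{The form $\omega_0$.} Solve $\partial_x\omega=D(e)$ and subtract the coboundary of $\omega$. Now $D(e)=0$, so $D$ commutes with $\partial_x$ and preserves polynomials in $x$. In particular $D(xe)=\omega_0+dx\wedge\eta$ for some forms $\omega_0,\eta$ on $Y$. Subtracting the coboundary of $dx\wedge\eta$ keeps $D(e)=0$ and gives $D(xe)=\omega_0$.

For $\al$ of weight $j$, the cocycle identity for the pair $(xe,\al)$ reads
\[ (\Lie_{xe}-j)D\al=\Lie_\al\omega_0 . \]
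The right hand side has weight $j$, while the left hand side has no component of that weight. So both vanish. Hence $\omega_0$ is invariant and $D$ preserves weights.

\medskip\noindent\emph{The form $\omega_1$.} It follows that $D(\frac12x^2e)=x\omega_0+dx\wedge\omega_1$ for a form $\omega_1$ on $Y$. The form $D\gamma$ has weight zero, so it is killed by $\Lie_{x^2e}$. Since $[\gamma,x^2e]=0$, the cocycle identity gives $\Lie_\gamma\omega_1=0$. Replacing $\gamma$ by $a\gamma$, and using $k-2<\dim Y$, gives $i_{\rho(\gamma)}\omega_1=0$. Also $\Lie_e\omega_1=0$ and $i_{\partial_x}\omega_1=0$. So $\omega_1$ is invariant.

\medskip\noindent\emph{The Leibniz identity.} Subtract $C_{\omega_0,\omega_1}$, formed with an $x$-independent density. The new cocycle $D$ kills $e$, $xe$ and $x^2e$. It therefore still commutes with $\partial_x$ and preserves weights. By the injectivity of $\partial_x$ in weights $\ge2$, it kills every $x^je$. It also kills $ae$, since there are no forms of weight $-1$.

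The kernel of a cocycle is a subalgebra, so $D$ kills $[ae,x^je]=jx^{j-1}ae$. Hence $D(he)=0$ for every function $h$, and $D[he,\al]=\Lie_{he}D\al$.

The form $D(x\gamma)$ has weight one and $x$-derivative $D\gamma$. So $D(x\gamma)=xD\gamma+dx\wedge l(\gamma)$ for a form $l(\gamma)$ on $Y$. From $[he,x\gamma]=h\gamma-x\gamma(h)e$ we obtain
\[ D(h\gamma)=\Lie_{he}\big(xD\gamma+dx\wedge l(\gamma)\big)=hD\gamma+dh\wedge l(\gamma). \]
Put $l(e)=0$. Then \eqref{Leibniz} holds on a frame consisting of $e$ and sections $\gamma$. Extending $l$ linearly over functions, it holds for all sections. This proves the first assertion.

Finally, invariant forms are fixed by $B$. So $b\mapsto(\log J_b)\,\omega_0+d\log J_b\wedge\omega_1$ is a smooth cocycle, and its derivative is $C_{\omega_0,\omega_1}$. The second assertion follows from the first and Theorem \ref{t1}. \qed

\end{document}
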